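\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{thmtools,thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}{\textup{\textsc{Multicut}}}
\newcommand{\mwc}{\textup{\textsc{Multiway Cut}}}
\newcommand{\lex}{\textup{\textsc{Label Extension}}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\cost}{\operatorname{cost}}

\title{Multicut Problems Beyond Almost-Planar Graphs:\\
Excluded Apex Minors and Single-Exponential Dependency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
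In the \mc\ problem, we have to delete edges of minimum total weight from a graph $G$ so as to separate the ends of every edge of a demand graph $H$ on $t$ terminals. Let $\mu$ be the distance of $H$ to extended bicliques. H\"orsch and Marx [ESA 2025] gave algorithms with running time $f(\pi,t)n^{O(\sqrt\mu)}$ for unweighted graphs that are $\pi$ edge deletions away from planarity, and $f(cr,t)n^{O(\sqrt\mu)}$ for weighted graphs of crossing number $cr$.

We prove a common strengthening of these results. It replaces planar graphs by graphs excluding any fixed apex graph as a minor, and it makes $f$ single-exponential for every fixed $\mu$. Formally, suppose that $G$ is given with an apex-minor-free host graph. Charge every edge of $G$ that is missing from the host the minimum of its weight and the distance of its ends in the host, and let $k$ be the total charge. We solve weighted \mc\ in time $(\mu+2)^{O(t+k)}n^{O(\sqrt{\mu+1})}$. The result extends to no other minor-closed class unless $\mathsf{FPT}=\mathsf{W[1]}$, and for fixed $\mu\ge1$ the dependency on $k$ is optimal under the Exponential-Time Hypothesis. For hosts of Euler genus $g$, we obtain the exponent $O(\sqrt{(g+1)(g+\mu+1)})$, which is optimal up to a logarithmic factor and is new already for $k=0$.
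\end{abstract}

\section{Introduction}

Two vertices of a graph can be separated optimally in polynomial time, but separating three is NP-hard \cite{DJPSY}. Planarity changes this picture. The \mwc\ problem, in which $t$ terminals have to be pairwise separated, is polynomial-time solvable on planar graphs for each fixed $t$ \cite{DJPSY}. The best algorithms have exponent $O(\sqrt t)$ \cite{KM,CdV}, and the Exponential-Time Hypothesis (ETH) rules out any improvement \cite{Marx}. This article asks how far one can move away from planar graphs without losing such algorithms. We work with the following more general problem.

\begin{center}
\begin{tabular}{|rl|}
\hline
\mc & \\
\textbf{Input:} & A graph $G$ with weights $w\colon E(G)\to\mathbb Z^+$, and a \emph{demand graph} $H$\\
 & whose vertex set is a set $T\subseteq V(G)$ of $t$ \emph{terminals}.\\
\textbf{Output:} & A lightest set $S\subseteq E(G)$ such that no component of $G\setminus S$\\
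 & contains both ends of an edge of $H$.\\
\hline
\end{tabular}
\end{center}

Colin de Verdi\`ere \cite{CdV} solved \mc\ on graphs of Euler genus $g$ in time $(g+t)^{O(g+t)}\cdot n^{O(\sqrt{g^2+gt+t})}$. Under ETH, this exponent is optimal up to a factor $\log(g+t)$, already for \mwc\ \cite{CCMM,FHLM}. Focke, H\"orsch, Li, and Marx \cite{FHLM} identified the demand graphs for which one can do better. An \emph{extended biclique} is a complete bipartite graph plus isolated vertices. We write $\mu$ for the least number of vertex deletions that turn $H$ into an extended biclique.

\begin{thm}[\cite{FHLM}]\label{thm:FHLM}\leavevmode
\begin{enumerate}
\item \mc\ can be solved in time $f(g,t)n^{O(\mu+g\mu+1)}$ on graphs of Euler genus $g$, and in time $f(t)n^{O(\sqrt{\mu+1})}$ on planar graphs.
\item Unweighted planar \mc\ with complete tripartite demand graphs is $\mathsf{W[1]}$-hard parameterized by $t$. Under ETH, it has no $f(t)n^{o(\sqrt t)}$-time algorithm.
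\end{enumerate}
\end{thm}

H\"orsch and Marx \cite{HM} then showed that the planar exponent survives two kinds of perturbation. Here $\pi$ is the number of edge deletions needed to make $G$ planar, and $cr$ is the crossing number of $G$.

\begin{thm}[\cite{HM}]\label{thm:HM}
Unweighted \mc\ has an algorithm with running time $f(\pi,t)n^{O(\sqrt{\mu+1})}$, and weighted \mc\ has one with running time $f(cr,t)n^{O(\sqrt{\mu+1})}$.
\end{thm}

The two statements are incomparable and have separate proofs. Both rely on planar duality, and neither specifies $f$. The potential function that limits the search depth in the first proof ranges up to order $\pi t(\pi+t)$. It is therefore natural to ask which graph classes can take the place of planar graphs in Theorem~\ref{thm:HM}, and how fast $f$ has to grow.

\paragraph*{Our contributions}
We first introduce a parameter that covers both perturbations.

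\begin{defn}
A \emph{host} for a weighted graph $G$ is an unweighted graph $G_0$ with $V(G)\subseteq V(G_0)$. Its \emph{defect} is
\[
k=\sum_{uv\in E(G)\setminus E(G_0)}\min\{w(uv),\dist_{G_0}(u,v)\}.
\]
\end{defn}

An edge outside the host is thus cheap if it is either light or short. Some restriction of this kind is needed: with $p$ arbitrary weighted edges added to a planar graph, three terminals already force the exponent $\Omega(\sqrt p)$ under ETH \cite{FHLM}.

A graph is an \emph{apex graph} if it can be made planar by deleting at most one vertex. Every class of bounded genus excludes an apex graph as a minor. Classes excluding an apex graph are considerably richer, since their graphs may have unbounded genus and may contain vortices. Our main result is the following.

\begin{restatable}{thm}{mainapex}\label{thm:apex}
Let $K$ be a fixed apex graph. Given a $K$-minor-free host with $n$ vertices and defect $k$, weighted \mc\ can be solved in time $(\mu+2)^{O(t+k)}n^{O(\sqrt{\mu+1})}$. The hidden constants depend only on $K$.
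\end{restatable}

As far as we know, no polynomial-time algorithm for these classes was available even for $k=0$ and three terminals. For embedded hosts, we also determine the dependency on the genus.

\begin{restatable}{thm}{mainsurface}\label{thm:surface}
Given a host with $n$ vertices and defect $k$ that is embedded in a surface of Euler genus $g$, weighted \mc\ can be solved in time $(\mu+2)^{O(t+k)}n^{O(\sqrt{(g+1)(g+\mu+1)})}$.
\end{restatable}

For $k=0$, this exponent improves on both $O(\mu+g\mu+1)$ and $O(\sqrt{g^2+gt+t})$. As \mwc\ has $\mu=t-2$, the lower bounds of \cite{CCMM,FHLM} show that it is optimal up to a logarithmic factor for all $g\ge0$ and $\mu\ge1$. For planar hosts, we obtain the following.

\begin{restatable}{cor}{mainplanar}\label{cor:planar}
Given a set $F\subseteq E(G)$ of total weight $\pi$ and a drawing of $G\setminus F$ in the plane with $cr$ crossings, weighted \mc\ can be solved in time $(\mu+2)^{O(t+\pi+cr)}n^{O(\sqrt{\mu+1})}$, where $n=|V(G)|$.
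\end{restatable}

Smallest planarizing edge sets and optimal drawings can be computed in FPT time \cite{KR,Grohe}, so Corollary~\ref{cor:planar} implies both parts of Theorem~\ref{thm:HM}. Two simple reductions show that neither the graph class nor the dependency on the defect can be improved.

\begin{restatable}{thm}{mainlower}\label{thm:lower}\leavevmode
\begin{enumerate}
\item Unweighted \mc\ on apex graphs with $\mu\le1$ is $\mathsf{W[1]}$-hard parameterized by $t$. Under ETH, it has no $f(t)n^{o(\sqrt t)}$-time algorithm.
\item Under ETH, unweighted \mc\ with $t=3$ has no $2^{o(\pi)}n^{O(1)}$-time algorithm, even if a set of $\pi$ edges whose deletion makes $G$ planar is given.
\end{enumerate}
\end{restatable}

Together, Theorems~\ref{thm:apex} and~\ref{thm:lower} classify all minor-closed classes.

\begin{cor}
Let $\mathcal G$ be a minor-closed class and let $\mu_0\ge1$ be fixed. Then the following holds for \mc\ with $G\in\mathcal G$ and $\mu\le\mu_0$.
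\begin{enumerate}
\item If some apex graph is not in $\mathcal G$, then there is a $2^{O(t)}n^{O(1)}$-time algorithm.
\item Otherwise, the problem is $\mathsf{W[1]}$-hard parameterized by $t$.
\end{enumerate}
\end{cor}

\begin{figure}
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
 & earlier & this article\\
\midrule
planar plus $\pi$ unit edges & $f(\pi,t)n^{O(\sqrt{\mu+1})}$ & $(\mu+2)^{O(t+\pi)}n^{O(\sqrt{\mu+1})}$\\
$cr$ crossings & $f(cr,t)n^{O(\sqrt{\mu+1})}$ & $(\mu+2)^{O(t+cr)}n^{O(\sqrt{\mu+1})}$\\
Euler genus $g$ & $f(g,t)n^{O(\min\{\mu+g\mu+1,\sqrt{g^2+gt+t}\})}$ & $(\mu+2)^{O(t)}n^{O(\sqrt{(g+1)(g+\mu+1)})}$\\
apex-minor-free, defect $k$ & --- & $(\mu+2)^{O(t+k)}n^{O(\sqrt{\mu+1})}$\\
\bottomrule
\end{tabular}
\caption{Running times for \mc. In the last column, the edge set, drawing, embedding, or host is part of the input.}\label{fig:table}
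\end{figure}

Figure~\ref{fig:table} summarizes the algorithms. Their proofs have three ingredients.

\begin{itemize}
\item \textbf{Shallow solutions.} Let $X$ be a set of $\mu$ terminals whose deletion makes $H$ an extended biclique. We reduce to instances in which every vertex can reach $X$ by crossing the solution at most twice. This target, and the idea of branching next to regions that are almost minimum isolating cuts, are due to H\"orsch and Marx \cite{HM}. Related uses of isolating cuts appear in \cite{DJPSY,CPPW}. What is new is that we branch on $O(\mu+1)$ labels instead of on components, and that we bound the excess of all these regions \emph{together} by $4k$.

\item \textbf{Adding partial solutions.} The algorithms of \cite{CdV,FHLM} enumerate topologies of a dual solution and need a treewidth bound for \emph{every} optimal dual in a certain family. We regard labels as elements of a group and solve a linear system. Partial solutions can then be added even if they overlap or cross, and \emph{one} solution of small treewidth suffices. This combines homology signatures, used for minimum cuts in \cite{EN}, with dynamic programming in the style of Dreyfus and Wagner \cite{DW}, which was applied to planar \mwc\ in \cite{PvL}.

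\item \textbf{A substitute for the dual graph.} The linear system only requires a bounded-degree graph of small vertex sets whose cycles are nearly all explained locally. We call it an atlas. It is a graph-indexed decomposition in the spirit of \cite{DK} and is related to the sparse cycle bases of \cite{GG}. We build atlases from the structure theorem of Dvo\v r\'ak and Thomas \cite{DT}, which is not needed for Theorem~\ref{thm:surface} or Corollary~\ref{cor:planar}.
\end{itemize}

We leave open whether the dependency on $t$ and on $cr$ is optimal. Also, our single-exponential bounds do not include the time for finding a host. For planar \mwc\ with $k=0$, the factor $2^{O(t)}$ of Klein and Marx \cite{KM} remains better than our $t^{O(t)}$.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:reduction} contains the reduction to shallow solutions, and Section~\ref{sec:atlas} the algorithm for atlases. Theorems~\ref{thm:surface}, \ref{thm:apex}, and~\ref{thm:lower} are proved in Sections~\ref{sec:surface}, \ref{sec:apex}, and~\ref{sec:lower}, respectively.

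\section{Preliminaries}\label{sec:prelim}

We collect the notation, the labeling problem to which we reduce \mc, and some facts on embeddings.

\subsection{Notation}

Graphs are simple unless they are called multigraphs. Running times count arithmetic operations on weights at unit cost. For a vertex set $U$, we write $\delta(U)$ for the set of edges with exactly one end in $U$, and $d(U)=w(\delta(U))$. We use the standard inequalities
\begin{equation}\label{eq:sub}
d(U)+d(U')\ge d(U\cap U')+d(U\cup U'),\qquad d(U)+d(U')\ge d(U\setminus U')+d(U'\setminus U).
\end{equation}
Cycle spaces are taken over $\mathbb F_2$. For tree decompositions and treewidth, see \cite{book}.

The edges of $H$ are called \emph{demands}. We fix disjoint sets $X,B_1,B_2\subseteq T$ with $|X|=\mu$ such that the demands without an end in $X$ are exactly the pairs $b_1b_2$ with $b_1\in B_1$ and $b_2\in B_2$. Such sets can be found in time $2^{O(t)}$ by trying all possibilities.

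\subsection{Labelings}

For a labeling $\ell$ of the vertices of a graph, let $\delta(\ell)$ be the set of edges whose ends have different labels, and let $\cost(\ell)=w(\delta(\ell))$. An instance of \lex\ consists of a graph with nonnegative integer weights, a set $L$ of labels, and a partial labeling $\psi$. The vertices in the domain of $\psi$ are \emph{prelabeled}. A \emph{solution} is a labeling of all vertices that extends $\psi$, and we look for one of minimum cost.

An edge set $S$ is \emph{$(r,Y)$-shallow} in a graph if every vertex is joined to the vertex set $Y$ by a path with at most $r$ edges in $S$.

\subsection{Embedded graphs}

By a \emph{triangulation} we mean a connected multigraph $M$, cellularly embedded in a surface, whose faces have length at most three. Every nonempty embedded graph can be extended to a triangulation with the same vertex set in polynomial time. One draws further edges, possibly loops or parallel edges, in those faces that are not yet open disks of length at most three.

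We write $M^*$ for the dual of $M$ and $S^*$ for the duals of the edges in a set $S\subseteq E(M)$. The faces and edges around a vertex $v$ of $M$ form a closed walk $W_v$ in $M^*$. If the surface has Euler genus $g$, then the walks $W_v$, taken modulo 2, span a subspace of codimension $g$ in the cycle space of $M^*$.

\begin{prop}\label{prop:tw}
A connected multigraph with Euler genus at most $g$ and cycle space of dimension $\nu$ has treewidth $O(\sqrt{(g+1)(\nu+1)})$.
\end{prop}
\begin{proof}
Repeatedly delete vertices of degree at most one and suppress vertices of degree two. This leaves $O(\nu+1)$ vertices, and it preserves the treewidth if that is at least four. Graphs of Euler genus at most $g$ with $p$ vertices have treewidth $O(\sqrt{(g+1)p})$ \cite{DMW}.
\end{proof}

\section{Reduction to shallow solutions}\label{sec:reduction}

The goal of this section is the following lemma, which makes no assumption on the structure of the host.

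\begin{restatable}{lem}{reduction}\label{lem:reduction}
Let $(G,H)$ be given with a host $G_0$ with $n$ vertices and defect $k$. In time $(\mu+2)^{O(t+k)}n^{O(1)}$, we can compute a list of tuples $(G',\psi',P,S')$. In each tuple, $G'$ is a weighted subgraph of $G_0$, the pair $(G',\psi')$ is an instance of \lex\ with $2\mu+4$ labels and $O(t+k)$ prelabeled vertices, $P\subseteq E(G')$ has size at most $k$, and $S'\subseteq E(G)$. For at least one tuple, $(G',\psi')$ has a solution $\ell$ such that
\begin{enumerate}
\item[(i)] $\delta(\ell)\setminus P$ is $(2,X)$-shallow in $G'$, and
\item[(ii)] for every solution $\ell'$ with $\cost(\ell')\le\cost(\ell)$, the set $S'$ and the edges of positive weight in $\delta(\ell')$ together form a minimum multicut for $(G,H)$.
\end{enumerate}
\end{restatable}

We may assume that every component of $G$ contains a terminal. An edge $uv\in E(G)\setminus E(G_0)$ is \emph{light} if $w(uv)\le\dist_{G_0}(u,v)$, and \emph{short} otherwise. Let $F$ be the set of light edges and $G_1=G\setminus F$. Let $T^+$ consist of the terminals and the ends of all light and short edges. Then $w(F)\le k$ and $|T^+|\le t+2k$, and every component of $G_1$ meets $T^+$. Unless stated otherwise, adjacency, $\delta$, $d$, and $\cost$ refer to $G_1$ in this section.

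The proof goes as follows. In Section~\ref{sec:canonical}, we fix an optimum and a region $N$ of it around $X$, and show that the label classes outside $N$ are nearly minimum cuts. In Section~\ref{sec:push}, we show that these classes can be enlarged to minimum cuts without affecting $N$. In Section~\ref{sec:branch}, we branch until every part of the solution outside $N$ is either completely known or known to touch $N$. Section~\ref{sec:finish} discards the known parts and deals with the short edges.

\subsection{A canonical optimum}\label{sec:canonical}

The \emph{pieces} of a minimum multicut $S$ are the vertex sets of the components of $G_1\setminus S$. A piece is \emph{central} if it meets $X$. Let $N(S)$ be the union of the central pieces and of the pieces adjacent to them. Fix a minimum multicut $S^\circ$ for which $|N(S^\circ)|$ is smallest. Put $N=N(S^\circ)$, and let $C$ be the union of the central pieces of $S^\circ$.

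We color the components of $G\setminus S^\circ$. Those that meet $X$ get distinct colors from $\{3,\dots,\mu+2\}$. Any other component gets color 1 if it meets $B_1$, and color 2 otherwise. The ends of every demand get different colors. Hence the edges of $G$ with differently colored ends form a multicut contained in $S^\circ$, which must equal $S^\circ$.

Let $L=\{1,\dots,\mu+2\}\times\{\mathrm{in},\mathrm{out}\}$. We speak of \emph{in-labels} and \emph{out-labels} according to the second entry. Let $\ell^\circ$ assign to each vertex its color, paired with ``in'' if the vertex is in $N$ and with ``out'' otherwise. As $N$ is a union of pieces, $\delta(\ell^\circ)=S^\circ\setminus F$. Let $R_a$ be the set of vertices with label $a$ under $\ell^\circ$, and let $\psi_0$ be the restriction of $\ell^\circ$ to $T^+$.

For a labeling $\ell$ extending $\psi_0$, put $S(\ell)=\delta(\ell)\cup(S^\circ\cap F)$. The colors given by $\ell$ are constant on the components of $G\setminus S(\ell)$, so $S(\ell)$ is a multicut. Consequently, $\ell^\circ$ is a cheapest extension of $\psi_0$, and $S(\ell)$ is a minimum multicut for every cheapest extension $\ell$. Its pieces, which we also call the pieces of $\ell$, are the maximal connected sets on which $\ell$ is constant.

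For a partial labeling $\psi$ and a label $a$, an \emph{$a$-cut} is a vertex set that contains all vertices with label $a$ and no other labeled vertex. Let $\lambda_a(\psi)$ be the minimum of $d(U)$ over all $a$-cuts $U$. Extending $\psi$ can only shrink the family of $a$-cuts, and so it never decreases $\lambda_a$.

\begin{lem}\label{lem:excess}
We have $\sum_a\bigl(d(R_a)-\lambda_a(\psi_0)\bigr)\le4k$, where the sum is over all out-labels.
\end{lem}
\begin{proof}
Say that a color has type 1 if it appears on $B_1$, and type 2 otherwise. Then the colors on $B_i$ have type $i$ for $i=1,2$. Let $A_i$ be the set of vertices outside $C$ whose color has type $i$. We partition $S^\circ\setminus F$ into four sets: the set $E_C$ of its edges with an end in $C$, the set $E_{12}$ of all edges between $A_1$ and $A_2$, and the sets $E_1$ and $E_2$ of its edges inside $A_1$ and inside $A_2$.

Deleting $F\cup E_C$ separates every demand with an end in $C$. Every other demand joins $B_1\cap A_1$ to $B_2\cap A_2$. Thus $F\cup E_C\cup E_{12}$ is a multicut, and the minimality of $S^\circ$ gives
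\begin{equation}\label{eq:inner}
w(E_1)+w(E_2)\le w(F)\le k.
\end{equation}

Fix $i\in\{1,2\}$. Let $L_i$ be the set of out-labels whose color has type $i$, and let $O_i=A_i\setminus N=\bigcup_{a\in L_i}R_a$. For $a\in L_i$, choose a minimum $a$-cut $U_a$ for $\psi_0$. We claim that
\[
F\cup E_C\cup E_i\cup\bigl(E_{12}\setminus\delta(O_i)\bigr)\cup\bigcup_{a\in L_i}\delta(U_a)
\]
is a multicut. Consider a demand $b_1b_2$ with $b_j\in B_j\cap A_j$ for $j=1,2$. If $b_i\in N$, then the demand is separated by $\delta(A_i\cap N)$, which is contained in the displayed set. Otherwise, $b_i\in U_a$ and $b_{3-i}\notin U_a$ for some $a\in L_i$. This proves the claim. Comparing weights with $S^\circ$, we obtain
\[
w\bigl(E_{12}\cap\delta(O_i)\bigr)\le k+\sum_{a\in L_i}\lambda_a(\psi_0).
\]
No vertex of $O_i$ has a neighbor in $C$. Therefore $\sum_{a\in L_i}d(R_a)$ counts only edges of $E_{12}\cap\delta(O_i)$, each once, and edges of $E_i$, each at most twice. It follows that
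\[
\sum_{a\in L_i}\bigl(d(R_a)-\lambda_a(\psi_0)\bigr)\le k+2w(E_i).
\]
Summing over $i$ and using \eqref{eq:inner} finishes the proof.
\end{proof}

\subsection{Enlarging a label class}\label{sec:push}

Call a labeling $\ell$ \emph{good} if it extends $\psi_0$ and satisfies the following conditions:
\begin{enumerate}
\item[(G1)] $d(\ell^{-1}(a))\le d(R_a)$ for every $a\in L$;
\item[(G2)] $\ell$ agrees with $\ell^\circ$ on $N$ and uses only out-labels outside $N$.
\end{enumerate}
Clearly, $\ell^\circ$ is good. Since $\cost(\ell)=\frac12\sum_a d(\ell^{-1}(a))$, every extension of $\psi_0$ that satisfies (G1) is a cheapest one.

\begin{lem}\label{lem:push}
Let $\psi$ be a partial labeling that extends $\psi_0$, and let $\ell$ be a good labeling that extends $\psi$. Let $a$ be an out-label and $U$ a minimum $a$-cut for $\psi$. Then the labeling $\ell'$ obtained from $\ell$ by giving label $a$ to all of $U$ is good and extends $\psi$.
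\end{lem}
\begin{proof}
As $U$ is an $a$-cut, $\ell'$ extends $\psi$. Put $R=\ell^{-1}(a)$. The sets $U\cap R$ and $U\setminus\ell^{-1}(b)$, for $b\ne a$, are $a$-cuts. By \eqref{eq:sub} and the minimality of $U$, we get $d(R\cup U)\le d(R)$ and $d(\ell^{-1}(b)\setminus U)\le d(\ell^{-1}(b))$. So $\ell'$ satisfies (G1), and $\cost(\ell')=\cost(\ell)$. For (G2), it suffices to prove $U\cap N=\emptyset$.

Let $E'$ be the set of edges in $\delta(\ell)$ that have no end in $R$ and at least one end in $U$. Then
\[
0=\cost(\ell)-\cost(\ell')=d(R)-d(R\cup U)+w(E'),
\]
so $E'$ is empty. Every edge of $\delta(C)$ has both ends in $N$. By (G2), it lies in $\delta(\ell)$ and has no end in $R$. Hence \emph{no edge of $\delta(C)$ has an end in $U$}.

It follows that $d(U)=d(U\cap C)+d(U\setminus C)$. Since $U\setminus C$ is an $a$-cut, we get $d(U\cap C)=0$. Each central piece is connected and contains a vertex of $X$, which has an in-label and so is not in $U$. Hence $U\cap C=\emptyset$.

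We have shown that $\ell'$ agrees with $\ell^\circ$ on $C$ and on all neighbors of $C$. Therefore the minimum multicut $S(\ell')$ has the same central pieces as $S^\circ$, and all pieces adjacent to them carry in-labels under $\ell'$. This gives $N(S(\ell'))\subseteq N\setminus U$. By the choice of $S^\circ$, we conclude that $U\cap N=\emptyset$.
\end{proof}

\subsection{The search tree}\label{sec:branch}

Let $\psi$ be a partial labeling whose domain contains $T^+$. A \emph{blob} of $\psi$ is a maximal connected set of labeled vertices with a common label. It is an \emph{out-blob} if this label is an out-label. An out-blob is
\begin{itemize}
\item \emph{anchored} if it has a neighbor with an in-label,
\item \emph{sealed} if it is not anchored and all its neighbors are labeled, and
\item \emph{open} otherwise.
\end{itemize}

\begin{lem}\label{lem:branch}
In time $(\mu+2)^{O(t+k)}n^{O(1)}$, we can compute a list of partial labelings whose domains contain $T^+$. Each of them has at most $2t+12k$ blobs and no open blob, and one of them has a good extension.
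\end{lem}
\begin{proof}
To \emph{saturate} $\psi$, we go through the out-labels $a$ in turn, compute an inclusionwise maximal minimum $a$-cut $U$, and give label $a$ to all of $U$. This takes polynomial time. Saturation has three properties.

First, by Lemma~\ref{lem:push}, it preserves the existence of a good extension.

Second, every component of $G_1[U]$ contains a vertex that had label $a$ before. Indeed, a component without a labeled vertex is not a component of $G_1$, so removing it from $U$ would decrease $d(U)$. Hence saturation increases neither the number of blobs nor the number of out-blobs that are not anchored.

Third, after saturation, $\psi^{-1}(a)$ is the only minimum $a$-cut for each out-label $a$. This holds directly after $a$ is processed, by the maximality of $U$. The later steps only remove other sets from the family of $a$-cuts.

For each of the at most $(2\mu+4)^{t+2k}$ labelings of $T^+$, we run the following search. We saturate the current partial labeling, and we output it if it has no open blob. Otherwise, we choose an open blob $Q$ and an unlabeled neighbor $u$ of $Q$, and we recurse on each of the $2\mu+4$ ways to label $u$. We stop the recursion at depth $t+10k$. Each branching step creates at most one blob, so the bounds on the running time and on the number of blobs hold.

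Start from $\psi_0$, and always follow a branch that has a good extension. It remains to show that this path reaches an output within $t+10k$ branching steps.

If $u$ gets an out-label $a$, then $\lambda_a$ increases by at least one, by the third property and the integrality of the weights. By (G1), we have $\lambda_a\le d(R_a)$ throughout. So Lemma~\ref{lem:excess} shows that there are at most $4k$ such steps.

Now consider the number of out-blobs that are not anchored. It starts at no more than $t+2k$, and it grows by at most one when $u$ gets an out-label. It drops when $u$ gets an in-label, because $Q$ becomes anchored. So there are at most $t+6k$ steps with an in-label, and at most $t+10k$ steps in total.
\end{proof}

\subsection{Moving into the host}\label{sec:finish}

We can now prove the main lemma of the section.

\reduction*
\begin{proof}
We build one tuple from each partial labeling $\psi$ in the list of Lemma~\ref{lem:branch}. Let $Z$ be the union of its sealed blobs. Obtain $G_2$ from $G_1-Z$ by raising the weight of every edge inside a blob to $w(E(G))+1$. Let $\psi'$ be the restriction of $\psi$ to $T^+\setminus Z$ and to one vertex of each blob outside $Z$.

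For each short edge of $G_2$, choose a shortest path between its ends in $G_0$. Let $P$ be the union of the edge sets of these paths, so $|P|\le k$. Obtain $G'$ from $G_2$ by deleting the short edges and adding the missing vertices and edges of these paths. The added edges get weight zero. Then $G'$ is a subgraph of $G_0$.

Finally, let $S'$ consist of the light edges whose ends have different colors under $\psi$, and of those edges of $G_1$ that are short or incident with $Z$ and whose ends have different labels under $\psi$. Note that $\psi$ labels both ends of every light edge, every short edge, and every edge of $G_1$ incident with $Z$.

Suppose that $\psi$ has a good extension $\bar\ell$. Let $\ell$ agree with $\bar\ell$ on $V(G_2)$ and be arbitrary on the added vertices. We verify (i) and (ii) for $\ell$.

Every piece of $\bar\ell$ meets $T^+$. Otherwise the piece would have a neighbor, and giving the piece the label of this neighbor would yield a cheaper extension of $\psi_0$. So every piece contains a blob. A sealed blob is an entire piece, as all its neighbors have other labels. By (G2), the pieces of $\bar\ell$ inside $N$ are pieces of $S^\circ$, and each of them is central or adjacent to a central piece. Any piece outside $N\cup Z$ contains an anchored blob and thus has a neighbor in $N$. Since $N\cap Z=\emptyset$, every vertex of $G_2$ is joined to $X$ by a path in $G_2$ with at most two edges in $\delta(\bar\ell)$. Replacing short edges by their paths adds only edges of $P$, and the added vertices reach $V(G_2)$ through $P$. This proves (i).

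Now let $\ell'$ be a solution of $(G',\psi')$ that costs no more than $\ell$ in $G'$. The cost of $\ell$ is at most $w(E(G))$, so $\ell'$ cuts no edge of raised weight. The ends of short edges of $G_2$ are prelabeled. Hence $\ell'$ agrees with $\psi$ on every blob outside $Z$. Let $\ell''$ be the extension of $\psi$ that agrees with $\ell'$ on $V(G_2)$. The edge set described in (ii) is the multicut $S(\ell'')$, and its weight is $w(S')$ plus the cost of $\ell'$ in $G'$. In the same way, the minimum multicut $S(\bar\ell)$ has weight $w(S')$ plus the cost of $\ell$ in $G'$. This proves (ii).
\end{proof}

\section{Atlases}\label{sec:atlas}

In this section, we give the algorithm for \lex. It works on a multigraph $D$ that plays the role of the dual graph. We call the vertices of $D$ \emph{nodes} and its edges \emph{links}.

\begin{defn}
An \emph{atlas} of a graph $G$ is a multigraph $D$ together with a \emph{bag} $V_x\subseteq V(G)$ for each node $x$ and a nonempty set $V_e\subseteq V_x\cap V_y$ for each link $e=xy$, such that
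\begin{enumerate}
\item[(A1)] every vertex and every edge of $G$ is contained in a bag, and
\item[(A2)] for each $v\in V(G)$, the nodes and links whose sets contain $v$ form a connected multigraph $D_v$.
\end{enumerate}
The atlas has \emph{order} at most $c$ if all bag sizes and all degrees of $D$ are at most $c$. It has \emph{rank} at most $h$ if there is a set $\mathcal C$ of cycles of $D$, with at most $h$ in each 2-edge-connected component, that spans the cycle space of $D$ together with the cycles of the multigraphs $D_v$.
\end{defn}

A smallest such set $\mathcal C$ can be found by Gaussian elimination, separately in each 2-edge-connected component. Given a labeling $\ell$, a link $e$ is \emph{active} if $\ell$ is not constant on $V_e$. Let $D_\ell$ be the spanning subgraph of $D$ formed by the active links.

\begin{lem}\label{lem:atlas}
Let $(G,\psi)$ be an instance of \lex\ with $q\ge2$ labels and $\tau$ prelabeled vertices. Suppose that we are given an atlas $D$ of order at most $c$ and rank at most $h$, a set $\Pi$ of links, and an integer $\beta\ge0$. Let $m$ be the total size of $G$ and $D$. In time
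\[
q^{O(\tau+c|\Pi|)}(qm)^{O(c^2(\beta+1)+h)},
\]
we can compute a solution that costs no more than any solution $\ell$ with $\tw(D_\ell\setminus\Pi)\le\beta$.
\end{lem}

\begin{proof}
We regard the labels as elements of a group $\Gamma=\mathbb F_2^s$ with $q\le|\Gamma|<2q$. It suffices to find a solution with labels in $\Gamma$, because replacing all additional labels by one original label does not increase the cost.

A \emph{local labeling} is a family $\xi$ of maps $\xi_x\colon V_x\to\Gamma$, one for each node $x$. Assign each edge $uv$ of $G$ to one node $x$ with $u,v\in V_x$. Let $\cost(\xi)$ be the total weight of those edges $uv$ for which $\xi_x(u)\ne\xi_x(v)$ holds at the assigned node. Local labelings can be added, and
\begin{equation}\label{eq:subadd}
\cost(\xi+\xi')\le\cost(\xi)+\cost(\xi').
\end{equation}

For a link $e=xy$ and $v\in V_e$, put $\eta_v(e)=\xi_x(v)+\xi_y(v)$. Fix a vertex $v_e\in V_e$, and write $\eta(e)=\eta_{v_e}(e)$. For each prelabeled vertex $v$, fix a node $x_v$ of $D_v$. In each component of $D$ that contains such a node, choose one corresponding prelabeled vertex $r$ as the \emph{root}. Consider the following linear system in $\xi$.
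\begin{enumerate}
\item[(E1)] $\eta_v(e)+\eta(e)=0$ for every link $e$ and every $v\in V_e$.
\item[(E2)] $\sum_{e\in E(\gamma)}\eta(e)=0$ for every cycle $\gamma\in\mathcal C$.
\item[(E3)] $\xi_{x_v}(v)+\xi_{x_r}(r)+\sum_{e\in E(\rho_v)}\eta(e)=\psi(v)+\psi(r)$ for every prelabeled vertex $v$. Here $r$ is the root of the component of $x_v$, and $\rho_v$ is a fixed path from $x_v$ to $x_r$ in $D$.
\end{enumerate}
If $\ell$ is a solution of $(G,\psi)$, then its restrictions to the bags satisfy the system and have the same cost as $\ell$. The converse also holds.

\begin{clm}\label{clm:glue}
From a local labeling $\xi$ that satisfies the system, we can compute in polynomial time a solution of $(G,\psi)$ with the same cost.
\end{clm}
\begin{proof}
By (E1), we have $\eta(xy)=\xi_x(v)+\xi_y(v)$ for every link $xy$ of $D_v$. So $\eta$ sums to zero along every cycle of $D_v$. By (E2), it sums to zero along every cycle of $D$. Hence there is a map $p\colon V(D)\to\Gamma$ with $\eta(xy)=p(x)+p(y)$ for all links $xy$.

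By (A2), the value $\ell(v)=\xi_x(v)+p(x)$ is the same for all nodes $x$ of $D_v$. On each bag, $\ell$ and $\xi_x$ differ by a constant, so $\cost(\ell)=\cost(\xi)$. Adding a constant to $p$ on each component of $D$, we can ensure that $\ell(r)=\psi(r)$ for all roots $r$. Now (E3) says that $\ell$ extends $\psi$.
\end{proof}

Let $\mathcal R$ be the set of equations, and let $\partial\xi\in\Gamma^{\mathcal R}$ be the vector of their left-hand sides. The map $\partial$ is additive. Let $\mathcal R_0$ consist of the equations (E3) and of the equations (E1) for links in $\Pi$, so $|\mathcal R_0|\le\tau+c|\Pi|$. Put $b=c^2(\beta+1)+h$. A \emph{state} is a vector in $\Gamma^{\mathcal R}$ with at most $b$ nonzero entries outside $\mathcal R_0$. There are at most $|\Gamma|^{|\mathcal R_0|}(|\Gamma||\mathcal R|+1)^b$ states, and the right-hand side of the system is one of them.

For each state $\sigma$, the algorithm stores the cheapest local labeling $\xi$ with $\partial\xi=\sigma$ that it has seen so far. It first tries all local labelings that vanish at all but at most one node. Then it performs $|V(D)|$ rounds, and in each round it tries the sum of every two stored local labelings. In the end, it applies Claim~\ref{clm:glue} to the entry stored for the right-hand side. If there is no such entry, it returns an arbitrary solution. The running time is as stated.

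For correctness, let $\ell$ be a solution with $\tw(D_\ell\setminus\Pi)\le\beta$. Let $\xi^x$ be the local labeling that equals $\ell$ at the node $x$ and vanishes at all other nodes. Then $\sum_x\xi^x$ satisfies the system, and $\sum_x\cost(\xi^x)=\cost(\ell)$. Let $\mathcal R_x$ be the set of equations outside $\mathcal R_0$ at which $\partial\xi^x$ is nonzero.

\begin{clm}\label{clm:tree}
There is a tree with a set of at most $b$ equations at each of its vertices, such that every equation occurs on a (possibly empty) subtree and every $\mathcal R_x$ is contained in one of the sets.
\end{clm}
\begin{proof}
Let $\mathcal R'_x$ be the set of equations (E1) for the links of $D_\ell\setminus\Pi$ at $x$, so $|\mathcal R'_x|\le c^2$. The value of $\partial\xi^x$ at the equation (E1) for $e$ and $v$ is either zero or $\ell(v)+\ell(v_e)$. It can be nonzero only if $e$ is active and incident with $x$. Hence $\mathcal R_x$ consists of members of $\mathcal R'_x$ and of equations (E2) for cycles through $x$.

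For each 2-edge-connected component $D'$ of $D$, take a tree decomposition of width at most $\beta$ of the subgraph of $D_\ell\setminus\Pi$ induced by $V(D')$. For each bridge $xy$ of $D$, join a bag containing $x$ to a bag containing $y$. This gives a forest, which we complete to a tree arbitrarily. Now replace each bag of the decomposition for $D'$ by the union of the sets $\mathcal R'_x$ over its nodes $x$, and add the at most $h$ equations (E2) for cycles in $D'$.

The equations of a link $xy$ of $D_\ell\setminus\Pi$ occur exactly where $x$ or $y$ occurred. These places form a subtree, both when $xy$ lies in some $D'$ and when it is a bridge. The other requirements hold by construction.
\end{proof}

For each node $x$, attach to this tree a new leaf that carries a copy of a set containing $\mathcal R_x$, and associate $x$ with this leaf. Root the tree at an old vertex and make it binary by duplicating sets. For a tree vertex $y$, let $\xi^{(y)}$ be the sum of the $\xi^x$ over all nodes $x$ associated with leaves in the subtree rooted at $y$.

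We claim that $\partial\xi^{(y)}$ is a state. Consider an equation that is neither in $\mathcal R_0$ nor in the set at $y$. The nodes $x$ for which $\mathcal R_x$ contains this equation are either all below $y$ or all elsewhere. In the first case, the corresponding entry of $\partial\xi^{(y)}$ equals the right-hand side of the equation, which is zero. In the second case, the entry is zero trivially. This proves the claim.

Suppose that $\xi^{(y)}$ has $j\ge1$ summands. By induction on $j$ and by \eqref{eq:subadd}, after $j-1$ rounds the entry for $\partial\xi^{(y)}$ exists and costs at most the sum of the costs of these summands. At the root, this shows that the output costs at most $\cost(\ell)$.
\end{proof}

\section{Hosts on surfaces}\label{sec:surface}

We now prove Theorem~\ref{thm:surface} and Corollary~\ref{cor:planar}. The missing step is that shallow edge sets have duals of small treewidth. The proof adapts the tree--cotree argument of Eppstein \cite{Epp} to forests.

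\begin{lem}\label{lem:dual}
Let $M$ be a triangulation of a surface of Euler genus $g$, let $Y\subseteq V(M)$, and let $S\subseteq E(M)$ be $(r,Y)$-shallow. Then the spanning subgraph of $M^*$ with edge set $S^*$ has treewidth $O\bigl((r+1)\sqrt{(g+1)(g+|Y|)}\bigr)$.
\end{lem}
\begin{proof}
Give length one to the edges of $S$ and length zero to all other edges. Let $\Phi$ be a spanning shortest-path forest of $M$ whose roots are the vertices of $Y$. Every path from a vertex to its root has at most $r$ edges in $S$.

Let $\Psi=M^*\setminus E(\Phi)^*$. As a forest does not separate the surface, $\Psi$ is connected. By Euler's formula, its cycle space has dimension
\[
|E(M)|-(|V(M)|-|Y|)-|V(M^*)|+1=g+|Y|-1.
\]
By Proposition~\ref{prop:tw}, $\Psi$ has a tree decomposition of width $O(\sqrt{(g+1)(g+|Y|)})$. We enlarge its bags so that they also cover the duals of the edges in $S\cap E(\Phi)$.

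Let $e\in S\cap E(\Phi)$, and let $\Phi_e$ be the subtree of $\Phi$ below $e$. Let $\Psi_e$ be the set of faces incident with a vertex of $\Phi_e$. The boundary of a thin neighborhood of $\Phi_e$ is a closed curve that visits exactly these faces. It crosses $e$ once and crosses no other edge of $\Phi$. So $\Psi_e$ is connected in $\Psi$, and it contains both ends of $e^*$. Choose one end $f_e$ of $e^*$ and add it to every original bag that meets $\Psi_e$. These bags form a subtree, and they include all original bags that contain an end of $e^*$.

After doing this for all $e$, we have a tree decomposition that covers $S^*$. A face has at most three corners, and each corner lies in $\Phi_e$ for at most $r$ of the edges $e$. So the bag sizes have grown by a factor of at most $3r+1$.
\end{proof}

\mainsurface*
\begin{proof}
We apply Lemma~\ref{lem:reduction} and treat each tuple $(G',\psi',P,S')$ as follows. If $G'$ is empty, there is nothing to solve. Otherwise, we extend the embedded graph $G'$ to a triangulation $M$ and take $D=M^*$. The bag of a face is the set of its corners, and the set of a link is the set of ends of its dual edge. Then $D_v$ consists of the nodes and links of $W_v$. So $D$ is an atlas of $G'$ of order at most 3 and rank at most $g$.

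We run the algorithm of Lemma~\ref{lem:atlas} with $\Pi=P^*$ and $\beta=O(\sqrt{(g+1)(g+\mu+1)})$, and we turn its output into an edge set as in Lemma~\ref{lem:reduction}(ii). Among all edge sets obtained in this way, we return a lightest multicut. The running time is as claimed.

Consider the tuple and the solution $\ell$ promised by Lemma~\ref{lem:reduction}. Let $S$ be the set of edges in $E(M)\setminus P$ whose ends have different labels. Since $G'$ is a spanning subgraph of $M$, the set $S$ is $(2,X)$-shallow in $M$. The links of $D_\ell\setminus\Pi$ are exactly the duals of the edges in $S$. By Lemma~\ref{lem:dual}, we have $\tw(D_\ell\setminus\Pi)\le\beta$ if the constant in $\beta$ is large enough. So the solution found costs at most $\cost(\ell)$, and it yields a minimum multicut.
\end{proof}

\mainplanar*
\begin{proof}
If $cr>n^2$, we try all edge sets. Otherwise, we place a new vertex on each crossing and discard loops and repeated edges. This gives a planar host with at most $n+n^2$ vertices. The ends of an edge that is crossed $j\ge1$ times have distance at most $j+1\le2j$ in the host. So the defect is at most $\pi+4cr$, and Theorem~\ref{thm:surface} applies with $g=0$.
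\end{proof}

\section{Hosts excluding an apex minor}\label{sec:apex}

This section proves Theorem~\ref{thm:apex}. Throughout, the apex graph $K$ is fixed, and ``bounded'' and $O(\cdot)$ allow a dependency on $K$. The theorem follows from the next lemma in the same way as before.

\begin{restatable}{lem}{apexatlas}\label{lem:apexatlas}
Given a $K$-minor-free graph $G$ and $P\subseteq E(G)$, we can compute in polynomial time an atlas $D$ of $G$ of bounded order and rank, and a set $\Pi$ of $O(|P|)$ links, with the following property. If $\ell$ is a labeling and $\delta(\ell)\setminus P$ is $(2,X)$-shallow for some $X\subseteq V(G)$, then $\tw(D_\ell\setminus\Pi)=O(\sqrt{|X|+1})$.
\end{restatable}

We first state the structure theorem. Then we build an atlas for each part of the decomposition, and finally we connect these atlases by bridges.

\subsection{The structure theorem}

A \emph{vortex} is a graph with a sequence $u_1,\dots,u_p$ of distinct \emph{boundary vertices} and a path decomposition $Y_1,\dots,Y_p$ with $u_j\in Y_j$ for all $j$. Its \emph{depth} is $\max_j|Y_j|$. A graph is \emph{almost embedded} in a surface if it is the union of an embedded graph $J_0$ and of pairwise disjoint vortices, each of which shares exactly its boundary vertices with $J_0$. Moreover, there must be pairwise disjoint closed disks, one for each vortex. Each disk meets $J_0$ exactly in the boundary vertices of its vortex, and these appear in order on the boundary of the disk.

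The following is Theorem~12 of Dvo\v r\'ak and Thomas \cite{DT} for an excluded apex graph, with its clique-sums written as a tree decomposition. The running time is stated in the remark following that theorem.

\begin{thm}[\cite{DT}]\label{thm:DT}
Given a $K$-minor-free graph $G$, we can compute in polynomial time a tree $\mathcal T$ and graphs $J^s$, for $s\in V(\mathcal T)$, with the following properties. The sets $V(J^s)$ form a tree decomposition of $G$, and every edge of $G$ belongs to some $J^s$. For each edge $ss'$ of $\mathcal T$, the set $Q_{ss'}=V(J^s)\cap V(J^{s'})$ is a clique in both $J^s$ and $J^{s'}$. Further, each $J=J^s$ comes with a set $A\subseteq V(J)$ of bounded size such that
\begin{enumerate}
\item[(a)] $J-A$ is almost embedded in a surface of bounded Euler genus, with a bounded number of vortices of bounded depth,
\item[(b)] every triangle of the embedded graph $J_0$ bounds a face that is an open disk, and
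\item[(c)] every neighbor of a vertex of $A$ lies in $A$ or in a vortex.
\end{enumerate}
\end{thm}

Note that, by (c), all edges of $J$ at a non-boundary vertex of $J_0$ belong to $J_0$.

\subsection{An atlas for one part}

Root $\mathcal T$, and fix $J=J^s$. For a vertex $y$ of a vortex, let $\first(y)$ be the least $j$ with $y\in Y_j$. We associate a set $\widehat v$ of bounded size with each vertex $v$ of $J_0$. If $v$ is not a boundary vertex, then $\widehat v=\{v\}$. For a boundary vertex $u_j$, let
\[
\widehat{u_j}=A\cup\bigcup_{y\in Y_j}Y_{\first(y)}.
\]
This set contains $Y_j$. For a vertex $v$ of the vortex, the indices $j$ with $v\in\widehat{u_j}$ form an interval. Indeed, they are the union of the interval $\{j:v\in Y_j\}$ with some intervals $\{j:y\in Y_j\}$ that meet it.

\begin{lem}\label{lem:clique}
Every clique $Q$ of $J$ is contained in $A$ or in $\bigcup_{v\in Q'}\widehat v$ for some clique $Q'$ of $J_0$. Moreover, every clique of $J_0$ has at most three vertices unless $J_0=K_4$.
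\end{lem}
\begin{proof}
Suppose that $Q\not\subseteq A$. Order $Q\setminus A$ so that the vertices in vortices come first, by nonincreasing value of $\first$. If $y$ precedes $y'$ and $yy'$ is an edge of a vortex, then $y'\in Y_{\first(y)}$.

If the first vertex $y$ is not in $J_0$, then all its edges in $J-A$ are vortex edges. So $Q\subseteq A\cup Y_j\subseteq\widehat{u_j}$ for $j=\first(y)$, and we are done.

Otherwise, scan $Q\setminus A$ in order, and put a vertex into $Q'$ unless it lies in $\widehat v$ for some $v$ that is already in $Q'$. Suppose that $v\in Q'\cap V(J_0)$ and that $v'$ is put into $Q'$ later. If $vv'$ were a vortex edge, then $v$ would be a boundary vertex and $v'\in Y_{\first(v)}\subseteq\widehat v$, a contradiction. So $vv'\in E(J_0)$, and in particular $v'\in V(J_0)$. By induction, $Q'$ is a clique of $J_0$, and its sets cover $Q\setminus A$. If $Q$ meets $A$, then by (c) the first vertex is a boundary vertex, and its set contains $A$.

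For the last statement, suppose that $J_0$ contains $K_4$. By (b), its four triangles bound faces. These four faces close up to a sphere, which must be the whole surface. Hence $J_0=K_4$.
\end{proof}

In particular, the sets $Q_{ss'}$ have bounded size.

Inside the disk of each vortex, draw the path $u_1u_2\dots u_p$ and the edges $u_1u_j$ for $j\ge3$. Extend the result to a triangulation $M_s$ with vertex set $V(J_0)$. (If $J_0$ is empty, so is $M_s$.) We start the construction of $D^s$ with $M_s^*$. The bag of a face is the union of the sets $\widehat v$ over its corners $v$, and the link dual to an edge $uv$ gets the set $\widehat u\cup\widehat v$.

For $v\in V(J)$, the nodes and links carrying $v$ so far are those of the walks $W_u$ with $v\in\widehat u$. If $v\notin A$, then these vertices $u$ form a connected set in $M_s$, and so the walks form a connected multigraph. If $v\in A$, then they form at most one component per vortex.

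Let $V^\bullet$ consist of the corners of all triangular disk faces of $J_0$ that contain the disk of a vortex, and of all vertices of $J_0$ if $J_0=K_4$. This set has bounded size. We add one more node, the \emph{hub}. Its bag consists of $A$, the sets $\widehat v$ for $v\in V^\bullet$, and the set $Q_{ss'}$ if $s$ has a parent $s'$. For each $v$ in this bag and each component of the multigraph carrying $v$, we add a link with set $\{v\}$ from the hub to a node of this component. This completes $D^s$.

\begin{lem}\label{lem:part}
The multigraph $D^s$ is an atlas of $J$ of bounded order and rank, and every clique of $J$ is contained in one of its bags.
\end{lem}
\begin{proof}
By construction, (A2) holds and the order is bounded. Each walk $W_u$ lies in $D^s_u$. So the rank is at most the Euler genus plus the degree of the hub.

Let $Q$ be a clique of $J$. If $Q\subseteq A$, then $Q$ lies in the bag of the hub. Otherwise, take $Q'$ from Lemma~\ref{lem:clique}. If $Q'\subseteq V^\bullet$, then $Q$ again lies in the bag of the hub. In the remaining case, $Q'$ is a vertex, an edge, or a triangle of $J_0$. A triangle bounds a disk face of $J_0$ by (b), and this face contains no vortex disk, so it is still a face of $M_s$. Hence the vertices of $Q'$ are corners of one face of $M_s$, and the bag of this face contains $Q$. This also proves (A1).
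\end{proof}

\subsection{Joining the parts}

\apexatlas*
\begin{proof}
Take the disjoint union of the atlases $D^s$. For each child $s'$ of a vertex $s$ of $\mathcal T$ with $Q_{ss'}\ne\emptyset$, use Lemma~\ref{lem:part} to choose a node of $D^s$ whose bag contains $Q_{ss'}$. If a node $x$ is chosen for the children $s_1,\dots,s_p$, attach to it a path $xx_1\dots x_p$ whose new nodes and links all have the set $V_x$. Then join $x_i$ to the hub of $D^{s_i}$ by a link with set $Q_{ss_i}$.

Let $D$ be the result. The parts that contain a given vertex form a subtree of $\mathcal T$, so $D$ is an atlas of $G$. Its order is bounded. All new links are bridges, so its rank is bounded as well.

Next we define $\Pi$. Assign every edge of $G$ to one $s$ for which $J^s$ contains it. A \emph{branch} at $s$ is a component of $\mathcal T-s$. Its \emph{attachment} is $Q_{ss'}$, where $s'$ is the neighbor of $s$ in the branch. A branch is \emph{marked} if some edge of $P$ is assigned to one of its vertices. Call $s$ \emph{busy} if there are at least three marked branches at $s$.

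Consider the smallest subtree of $\mathcal T$ that contains all vertices to which edges of $P$ are assigned. It has at most $|P|$ leaves. The busy vertices are its vertices of degree at least three, and the number of marked branches at a busy vertex is its degree in this subtree. So the total number of marked branches at busy vertices is at most $3|P|$.

Let $P_s$ consist of the following edges of the embedded graph $J^s_0$: the edges of $P$ assigned to $s$ and, if $s$ is busy, the edges with both ends in the attachment of one marked branch. Let $\Pi$ be the union of the sets $P_s^*$. Then $|\Pi|=O(|P|)$.

Now let $\ell$ and $X$ be as in the statement, and fix $s$ with $M_s$ nonempty. Let $X_s$ be the set of vertices of $M_s$ that
\begin{itemize}
\item lie in $X$,
\item are the first boundary vertex of a vortex,
\item lie in the attachment of a branch in which a vertex of $X\setminus V(J^s)$ occurs, or
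\item lie in the attachment of a marked branch, provided that $s$ is not busy.
\end{itemize}
Then $|X_s|=O(|X|+1)$. Let $S_s$ be the set of edges in $E(M_s)\setminus P_s$ that are incident with a boundary vertex or whose ends have different labels. Every active link of $M_s^*$ outside $\Pi$ is dual to an edge of $S_s$.

\begin{clm}
The set $S_s$ is $(4,X_s)$-shallow in $M_s$.
\end{clm}
\begin{proof}
Let $v\in V(M_s)$. Take a path in $G$ from $v$ to $X$ with at most two edges in $\delta(\ell)\setminus P$, and let $v=v_0,v_1,\dots,v_p$ be its vertices in $J^s$, in order. The segment between $v_i$ and $v_{i+1}$ is either a single edge assigned to $s$, or all its edges are assigned to one branch whose attachment contains $v_i$ and $v_{i+1}$. In both cases, $v_iv_{i+1}\in E(J^s)$. The last vertex $v_p$ lies in $X$ or in the attachment of a branch in which a vertex of $X\setminus V(J^s)$ occurs.

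All edges of $J^s$ at a non-boundary vertex of $J^s_0$ belong to $J^s_0$. Hence there is a first index $j$ such that $v_j$ is a boundary vertex or lies in $X_s$, and $v_0\dots v_j$ is a path in $J^s_0$.

Suppose that $v_iv_{i+1}\in S_s$ and $i+1<j$. Neither end is a boundary vertex, so $\ell(v_i)\ne\ell(v_{i+1})$, and the segment between them contains an edge of $\delta(\ell)$. The segment contains no edge of $P$, because otherwise $v_iv_{i+1}\in P_s$ or $v_i\in X_s$. So there are at most two such indices $i$. The edge $v_{j-1}v_j$ may contribute one more edge of $S_s$. Finally, if $v_j\notin X_s$, then a single edge of $M_s$ leads from $v_j$ to the first boundary vertex of its vortex.
\end{proof}

By Lemma~\ref{lem:dual}, the active links of $M_s^*$ outside $\Pi$ form a multigraph of treewidth $O(\sqrt{|X|+1})$. Adding the hub increases the treewidth by at most one. All remaining links of $D$ are bridges, so $\tw(D_\ell\setminus\Pi)=O(\sqrt{|X|+1})$.
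\end{proof}

\mainapex*
\begin{proof}
Apply Lemma~\ref{lem:reduction}. In every tuple $(G',\psi',P,S')$, the graph $G'$ is a subgraph of the host and hence $K$-minor-free. Compute $D$ and $\Pi$ for $G'$ and $P$ with Lemma~\ref{lem:apexatlas}, and run the algorithm of Lemma~\ref{lem:atlas} with $\beta=O(\sqrt{\mu+1})$. This takes time $(\mu+2)^{O(t+k)}n^{O(\sqrt{\mu+1})}$ per tuple. Turn each output into an edge set as in Lemma~\ref{lem:reduction}(ii), and return a lightest multicut among these sets.

For the tuple and the solution $\ell$ promised by Lemma~\ref{lem:reduction}, Lemma~\ref{lem:apexatlas} gives $\tw(D_\ell\setminus\Pi)\le\beta$. So the solution found for this tuple costs at most $\cost(\ell)$ and yields a minimum multicut.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both bounds follow quickly from known hardness results. The first uses the idea, going back to \cite{DJPSY}, of representing a group of terminals by one additional vertex.

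\mainlower*
\begin{proof}
For the first statement, we reduce from the problem in Theorem~\ref{thm:FHLM}(2). Let $G$ be planar, and let $H$ be complete tripartite with parts $T_1,T_2,T_3$. We may assume that $T_3\ne\emptyset$. Add a vertex $z$ and join it to each vertex of $T_3$ by $|E(G)|+1$ new paths of length two. The resulting graph $\widetilde G$ is an apex graph, since $\widetilde G-z$ arises from $G$ by adding pendant vertices. Let $\widetilde H$ be the complete tripartite graph with parts $T_1,T_2,\{z\}$. It has at most $t$ vertices, and $\widetilde H-z$ is an extended biclique.

Let $S$ be a multicut for $(G,H)$. The component of $z$ in $\widetilde G\setminus S$ contains no vertex of $T_1\cup T_2$, and the other components are components of $G\setminus S$. So $S$ is a multicut for $(\widetilde G,\widetilde H)$. In particular, a minimum multicut for $(\widetilde G,\widetilde H)$ has at most $|E(G)|$ edges. It therefore leaves all of $T_3$ connected to $z$, and its edges in $G$ form a multicut for $(G,H)$. Thus the two instances have the same optimum. The construction has polynomial size, so both hardness statements carry over.

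For the second statement, recall that under ETH, unweighted \textsc{Max Cut} on graphs with $m$ edges cannot be solved in time $2^{o(m)}$. This follows from the sparsification lemma \cite{IPZ} and the standard linear-size reductions. Dahlhaus et al.\ \cite{DJPSY} reduce \textsc{Max Cut} to unweighted \mwc\ with three terminals by replacing each edge with a gadget of constant size. The resulting graph has $O(m)$ edges, and deleting all of them makes it planar. Hence a $2^{o(\pi)}n^{O(1)}$-time algorithm would contradict ETH.
\end{proof}

\end{document}
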